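\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\AD}{AD}
\DeclareMathOperator{\TD}{TD}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Torus kernels and complexity in Schubert and Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
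\pagestyle{plain}

\begin{abstract}
We give short proofs of two groups of results of Gao and Hodges. The first consists of their type-uniform formula for the torus complexity of a Richardson variety $\R_{u,v}$, its expression through toric subintervals, and its refinement to Deodhar components. We derive these from one observation: a torus element acts trivially on $\R_{u,v}$ as soon as it acts trivially on $\R_{u,w}$ and on $\R_{w,v}$ for a single $w\in[u,v]$. The second consists of their correspondence between Levi-Borel orbits and torus orbits, and the resulting formula for the Levi complexity of a Schubert variety. We read these off from a product decomposition of the Schubert cell.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Orbits in the flag variety}
Throughout, $G$ is a connected reductive group over $\mathbb{C}$, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$ and Weyl group $W$. Subgroups of $G$ act on the flag variety $G/B$ by left translation. Each $w\in W$ gives a \emph{Schubert cell} $X_w^\circ=BwB/B$ and an \emph{opposite cell} $X^w_\circ=B^-wB/B$, with closures $X_w$ and $X^w$. For $u\leq v$ in the Bruhat order, the \emph{Richardson variety} is $\R_{u,v}=X^u\cap X_v$. By work of V.~Deodhar \cite{D85} and R.~W. Richardson \cite{R92}, it is irreducible of dimension $\ell(v)-\ell(u)$.

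\begin{definition}
Suppose a reductive group $H$ acts on an irreducible variety $X$. The \emph{complexity} $c_H(X)$ is the least codimension in $X$ of an orbit of a Borel subgroup of $H$.
\end{definition}

We call $\R_{u,v}$ \emph{toric} if $c_T(\R_{u,v})=0$, that is, if $T$ has a dense orbit in it. Some Richardson varieties are toric only for a larger torus \cite{GKS26,BGS26}; such actions are not considered here.

\subsection{Torus orbits in Richardson varieties}
The toric Schubert varieties were determined by P.~Karuppuchamy \cite{K13}. Toric Richardson varieties were studied through their moment polytopes by E.~Tsukerman and L.~Williams \cite{TW15} and by E.~Lee, M.~Masuda and S.~Park \cite{LMP21}, and through Deodhar components by M.~Can and P.~Saha \cite{CS23b}. In type $A$, the complexity of any Richardson variety was computed by M.~Donten-Bury, L.~Escobar and I.~Portakal \cite{DEP23}.

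Y.~Gao and R.~Hodges \cite{GH24} gave an answer in all types. Let $\AD(u,v)$ be the real span of the positive roots $\alpha$ for which some $y$ and $s_\alpha y$ both lie in $[u,v]$. Its dimension $\ad(u,v)$ is their \emph{algebraic dimension} of the interval. Our main purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Gao--Hodges]\label{thm:main}
All $u\leq v$ in $W$ satisfy
\begin{align}
c_T(\R_{u,v})&=\ell(v)-\ell(u)-\ad(u,v),\label{eq:first}\\
\ad(u,v)&=\max\{\ell(v)-\ell(w)\mid u\leq w\leq v,\ \R_{w,v}\text{ is toric}\}.\label{eq:second}
\end{align}
\end{theorem}

In \cite{GH24}, formula \eqref{eq:first} is deduced from the results of \cite{TW15} on moment maps and total positivity, in which it is implicit. Formula \eqref{eq:second} has a separate proof in three stages. A recursion for $\AD(u,v)$ along right descents is established first. A double induction then shows that the labels of any saturated chain span $\AD(u,v)$. Finally, a chain is improved by successive exchanges. These stages use the lifting property and two results of M.~Dyer \cite{Dy91}. The chain statement has an earlier form as a dimension formula for Bruhat interval polytopes, due to Tsukerman and Williams in type $A$ \cite[Theorem~4.6]{TW15} and to F.~Caselli, M.~D'Adderio and M.~Marietti for finite Coxeter groups \cite[\S5]{CDM21}.

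We work instead with the group $K(u,v)$ of elements of $T$ that fix $\R_{u,v}$ pointwise. A few lines show that
\[
K(u,v)=K(u,w)\cap K(w,v)\qquad\text{for }u\leq w\leq v.
\]
This cuts the interval into cover relations, whose Richardson varieties are projective lines, and so gives \eqref{eq:first} and the chain statement together. One short induction then shows that every minimal $w$ in \eqref{eq:second} attains the maximum. The proof needs no moment map, polytope, total positivity, shellability, lifting property or Deodhar decomposition, and neither of Dyer's results.

Two ideas are borrowed. The identity for $K(u,v)$ comes from the local product structure of $G/B$ at a fixed point, which goes back to D.~Kazhdan and G.~Lusztig \cite[Lemma~A.4]{KL79} and was adapted to Richardson varieties by A.~Knutson, A.~Woo and A.~Yong \cite[\S2]{KWY13}. We need only the injectivity of their map, and we prove it directly. Passing linear dependence across an interval of length two, as we do in the induction, is a device from \cite[\S3]{GH24}.

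Let $\supp(w)$ be the number of distinct simple reflections in a reduced word for $w$.

\begin{corollary}[Gao--Hodges]\label{cor:schubert}
Every $w\in W$ satisfies $c_T(X_w)=\ell(w)-\supp(w)$.
\end{corollary}

Kernels also give the refinement to Deodhar components without any recursion. The notation is explained in Section~\ref{sub:deodhar}.

\begin{theorem}[Gao--Hodges]\label{thm:deodhar}
Let $\bv$ be a reduced word for $v$, let $\bu$ be a distinguished subword for $u\leq v$, and let $\bu_+$ be the positive one. If $x\in D_{\bu,\bv}$ has parameters $g^{(k)}$, then
\[
\dim Tx=\dim\Span_{\mathbb{R}}\{\beta_k\mid k\in J_\bu^\circ\cup J_\bu^-,\ g^{(k)}\neq0\},
\]
which is $\td(\bu,\bv)$ when all parameters are nonzero. Furthermore,
\[
\TD(\bu,\bv)\subseteq\TD(\bu_+,\bv)=\AD(u,v).
\]
\end{theorem}

\subsection{Levi-Borel orbits in Schubert varieties}
A set $I$ of simple roots determines a Levi subgroup $L_I\supseteq T$, with Weyl group $W_I$ and Borel subgroup $B_{L_I}=L_I\cap B$. Write $w=ad$, where $a\in W_I$ and $d$ is the shortest element of $W_Iw$. This is the \emph{left parabolic decomposition} of $w$. The Schubert varieties of $L_I$-complexity zero were classified by Gao, Hodges and Yong \cite{GHY24} and by Can and Saha \cite{CS23a}. The next two results extend that classification. We write $\mathcal{O}_H(X)$ for the set of $H$-orbits in $X$.

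\begin{theorem}[Gao--Hodges]\label{thm:bijection}
Let $w=ad$ be the left parabolic decomposition with respect to $I$. The rule $Tx\mapsto B_{L_I}ax$ defines a surjection
\[
\mathfrak{O}:\mathcal{O}_T(X_d^\circ)\longrightarrow\mathcal{O}_{B_{L_I}}(X_w^\circ).
\]
When $L_I$ acts on $X_w$, this map is bijective and preserves codimension.
\end{theorem}

\begin{theorem}[Gao--Hodges]\label{thm:levi}
With the same notation, if $L_I$ acts on $X_w$, then $c_{L_I}(X_w)=\ell(d)-\supp(d)$.
\end{theorem}

Here we start from the same factorization of a unipotent group as \cite{GH24,GHY24}. The saving is that we identify each orbit outright as a product, so that no stabilizer has to be computed and no smaller Schubert cell has to be examined.

Section~\ref{sec:prelim} collects the standard facts that we use. Section~\ref{sec:torus} proves Theorem~\ref{thm:main}, Corollary~\ref{cor:schubert} and Theorem~\ref{thm:deodhar}. Section~\ref{sec:levi} proves Theorems~\ref{thm:bijection} and~\ref{thm:levi}. No result of \cite{GH24} is assumed.

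\section{Preliminaries}\label{sec:prelim}

\subsection{The Bruhat order}
Let $\Phi=\Phi^+\sqcup\Phi^-$ be the root system, with simple roots $\alpha_i$ and simple reflections $s_i$. If $z=s_\alpha y$ with $\alpha\in\Phi^+$, we call $\{y,z\}$ an \emph{edge} with \emph{label} $\wt(y,z)=\alpha$. Thus $\AD(u,v)$ is spanned by the labels of the edges inside $[u,v]$. The Bruhat order is graded by length, each cover relation $y\lessdot z$ is an edge, and an interval of length two has exactly two middle elements \cite[Theorem~2.2.6, Lemma~2.7.3]{BB05}. If $[y,z]\subseteq[u,v]$, then $\R_{y,z}\subseteq\R_{u,v}$. In particular, $wB\in\R_{u,v}$ for $w\in[u,v]$.

\subsection{Root subgroups and charts}\label{sub:charts}
Let $U,U^-$ be the unipotent radicals of $B,B^-$, and let $U_\alpha$ be the root subgroup of $\alpha$. For $w\in W$, put
\[
N_w=wU^-w^{-1},\qquad N_w^+=N_w\cap U,\qquad N_w^-=N_w\cap U^-.
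\]
These groups are normalized by $T$. For each of them, multiplication in any fixed order is an isomorphism of varieties from the product of the root subgroups it contains onto the group \cite[\S14.4]{B91}. In particular,
\begin{equation}\label{eq:factor}
N_w=N_w^+N_w^-=N_w^-N_w^+,\qquad N_w^+\cap N_w^-=\{1\}.
\end{equation}
The map $n\mapsto nwB$ is an isomorphism from $N_w$ onto an open neighborhood $\Omega_w$ of $wB$, and it carries $N_w^+$ onto $X_w^\circ$ and $N_w^-$ onto $X^w_\circ$ \cite[\S14.12]{B91}. Hence the $\Omega_w$ cover $G/B$, and each is an affine space on which $T$ acts by scaling the coordinates.

\subsection{Kernels of torus actions}
For a finite set $A$ of characters of $T$, let $\ker A=\bigcap_{\chi\in A}\ker\chi$. Then
\begin{equation}\label{eq:codim}
\dim T-\dim\ker A=\dim\Span_{\mathbb{R}}A.
\end{equation}
Applying this to $A$ and to $A\cup A'$ shows that
\begin{equation}\label{eq:span}
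\ker A\subseteq\ker A'\quad\Longrightarrow\quad\Span_{\mathbb{R}}A'\subseteq\Span_{\mathbb{R}}A.
\end{equation}
For a $T$-stable subvariety $X\subseteq G/B$, let $K(X)$ be the group of elements of $T$ fixing every point of $X$. It is unchanged when $X$ is replaced by its closure. We abbreviate $K(\R_{u,v})$ to $K(u,v)$. The next two lemmas are well known.

\begin{lemma}\label{lem:generic}
If $X$ is irreducible, the largest dimension of a $T$-orbit in $X$ is $\dim T-\dim K(X)$.
\end{lemma}
\begin{proof}
Every stabilizer contains $K(X)$. Choose a chart $\Omega_w$ meeting $X$, and a point of $X\cap\Omega_w$ at which a coordinate vanishes only if it vanishes on all of $X\cap\Omega_w$. The stabilizer of this point fixes the dense set $X\cap\Omega_w$ pointwise, so it equals $K(X)$.
\end{proof}

\begin{lemma}\label{lem:edge}
If $y<z$ is an edge with label $\alpha$, then $K(y,z)\subseteq\ker\alpha$. Equality holds if $y\lessdot z$.
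\end{lemma}
\begin{proof}
The orbit of $yB$ under the rank one group $\langle U_\alpha,U_{-\alpha}\rangle$ is the projective line
\[
C=U_\alpha zB\sqcup\{yB\}=U_{-\alpha}yB\sqcup\{zB\}.
\]
The two descriptions give $C\subseteq X_z$ and $C\subseteq X^y$, so $C\subseteq\R_{y,z}$. The torus scales the affine line $U_\alpha zB$ by $\alpha$, so $K(C)=\ker\alpha$. If $y\lessdot z$, then $\R_{y,z}$ is an irreducible curve and therefore equals $C$.
\end{proof}

\section{Torus complexity of Richardson varieties}\label{sec:torus}

\subsection{Splitting a Bruhat interval}
Everything in this section rests on the following lemma.

\begin{lemma}\label{lem:split}
If $u\leq w\leq v$, then $K(u,v)=K(u,w)\cap K(w,v)$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ holds because $\R_{u,v}$ contains $\R_{u,w}$ and $\R_{w,v}$. Conversely, let $t\in K(u,w)\cap K(w,v)$. The open subset $\R_{u,v}\cap\Omega_w$ of $\R_{u,v}$ contains $wB$ and so is dense. It is therefore enough to show that $t$ fixes each point $x$ of this subset.

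By \eqref{eq:factor}, the orbit $N_w^+x$ contains a point $x'\in X^w_\circ$, and the orbit $N_w^-x$ contains a point $x''\in X_w^\circ$. Since $N_w^+\subseteq B$ preserves $X_v$ and $N_w^-\subseteq B^-$ preserves $X^u$, we have
\[
x'\in\R_{w,v},\qquad x''\in\R_{u,w}.
\]
So $t$ fixes $x'$ and $x''$. As $t$ normalizes $N_w^\pm$, it preserves both orbits $N_w^+x'=N_w^+x$ and $N_w^-x''=N_w^-x$. These orbits meet only in $x$, because $N_w$ acts freely on $\Omega_w$ and $N_w^+\cap N_w^-=\{1\}$. Hence $tx=x$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $E$ be the set of labels of all edges inside $[u,v]$, and let $A\subseteq E$ be the set of labels along one saturated chain $u=w^{(0)}\lessdot\cdots\lessdot w^{(m)}=v$. Then
\[
K(u,v)=\ker E=\ker A.
\]
Consequently $A$ spans $\AD(u,v)$, and
\begin{equation}\label{eq:add}
\AD(u,v)=\AD(u,w)+\AD(w,v)\qquad\text{for all }w\in[u,v].
\end{equation}
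\end{proposition}
\begin{proof}
Each edge $y<z$ inside $[u,v]$ has $K(u,v)\subseteq K(y,z)$. Lemma~\ref{lem:edge} and repeated use of Lemma~\ref{lem:split} therefore give
\[
K(u,v)\subseteq\ker E\subseteq\ker A=\bigcap_{i=1}^mK(w^{(i-1)},w^{(i)})=K(u,v).
\]
By \eqref{eq:span}, the sets $A$ and $E$ have the same span. For \eqref{eq:add}, take a chain through $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:generic}, Proposition~\ref{prop:chain} and \eqref{eq:codim}, the largest $T$-orbit in $\R_{u,v}$ has dimension $\ad(u,v)$. This proves \eqref{eq:first}. In particular, $\ad(y,z)\leq\ell(z)-\ell(y)$ for all $y\leq z$, with equality exactly when $\R_{y,z}$ is toric.

If $w\in[u,v]$ and $\R_{w,v}$ is toric, then $\ell(v)-\ell(w)=\ad(w,v)\leq\ad(u,v)$. Such elements exist, since $\R_{v,v}$ is a point. Let $w$ be a minimal one, and put $V=\AD(w,v)$, so that $\dim V=\ell(v)-\ell(w)$. We claim that
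\[
\AD(y,v)=V\qquad\text{for all }y\in[u,w].
\]
The case $y=u$ gives \eqref{eq:second}. The inclusion $\supseteq$ is clear, and we prove the other by induction on $\ell(w)-\ell(y)$. There is nothing to prove for $y=w$.

If $y\lessdot w$, then $\R_{y,v}$ is not toric, by the minimality of $w$. Thus $\ad(y,v)<\ell(v)-\ell(y)=\dim V+1$, which forces $\AD(y,v)=V$.

Otherwise, choose $z\in[y,w]$ with $\ell(z)=\ell(y)+2$, and let $z_1,z_2$ be the middle elements of $[y,z]$. The labels $\wt(z_1,z)$ and $\wt(z_2,z)$ are distinct positive roots, so they are linearly independent. Since $\ad(y,z)\leq2$, they span $\AD(y,z)$. By induction, $\wt(z_i,z)\in\AD(z_i,v)=V$ and $\AD(z,v)=V$. Now \eqref{eq:add} gives $\AD(y,v)=\AD(y,z)+\AD(z,v)=V$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schubert}]
The suffixes of a reduced word $s_{i_1}\cdots s_{i_\ell}$ for $w$ form a saturated chain from $\mathrm{id}$ to $w$, with labels $\alpha_{i_\ell},\ldots,\alpha_{i_1}$. Hence $\ad(\mathrm{id},w)=\supp(w)$ by Proposition~\ref{prop:chain}. Apply \eqref{eq:first} to $\R_{\mathrm{id},w}=X_w$.
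\end{proof}

\begin{ex}
In type $A_3$, take $u=\mathrm{id}$ and $v=s_1s_2s_1s_3$. Read from the top, the chain
\[
v\gtrdot s_2s_1s_3\gtrdot s_1s_3\gtrdot s_3\gtrdot\mathrm{id}
\]
has labels $\alpha_1,\alpha_2,\alpha_1,\alpha_3$. So $\ad(u,v)=3$ and the complexity is $1$. No element of this chain attains the maximum in \eqref{eq:second}: the lowest $w$ on it with $\R_{w,v}$ toric is $s_1s_3$. However, $s_1s_3$ also covers $s_1$, with label $\alpha_3$, and $\R_{s_1,v}$ is toric of dimension $3$.
\end{ex}

\begin{remark}
Lemma~\ref{lem:split} is geometric. It covers every case of Theorem~\ref{thm:main}, but we do not claim the extension of the combinatorial statements to arbitrary Coxeter groups that is remarked on in \cite{GH24}.
\end{remark}

\subsection{Weights on Deodhar components}\label{sub:deodhar}
We recall the parametrization of Marsh and Rietsch \cite{MR04}. Fix a reduced word $\bv=s_{i_1}\cdots s_{i_\ell}$ for $v$. A \emph{subword} $\bu$ for $u$ is recorded by its partial products $\mathrm{id}=u_{(0)},\ldots,u_{(\ell)}=u$, where $u_{(k)}\in\{u_{(k-1)},u_{(k-1)}s_{i_k}\}$. The index $k$ belongs to $J_\bu^+$, $J_\bu^\circ$ or $J_\bu^-$ according as $u_{(k)}$ is greater than, equal to or less than $u_{(k-1)}$. The subword is \emph{distinguished} if $u_{(k)}\leq u_{(k-1)}s_{i_k}$ for all $k$, and \emph{positive} if also $J_\bu^-=\emptyset$. Each $u\leq v$ has a unique positive subword $\bu_+$ \cite[Lemma~3.5]{MR04}.

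Let $x_i,y_i:\mathbb{C}\to U_{\pm\alpha_i}$ and $\dot s_i$ be the root subgroup parametrizations and the lift of $s_i$ given by a pinning of $G$. For distinguished $\bu$, consider the products $g=g_1\cdots g_\ell$ with
\[
g_k=\begin{cases}
\dot s_{i_k}&\text{if }k\in J_\bu^+,\\
y_{i_k}(g^{(k)}),\quad g^{(k)}\in\mathbb{C}^*,&\text{if }k\in J_\bu^\circ,\\
x_{i_k}(g^{(k)})\,\dot s_{i_k}^{-1},\quad g^{(k)}\in\mathbb{C},&\text{if }k\in J_\bu^-.
\end{cases}
\]
By \cite[Proposition~5.2]{MR04}, sending the parameters $(g^{(k)})$ to $gB$ is an isomorphism from $(\mathbb{C}^*)^{J_\bu^\circ}\times\mathbb{C}^{J_\bu^-}$ onto a subvariety $D_{\bu,\bv}\subseteq\R_{u,v}$, the \emph{Deodhar component}. The component $D_{\bu_+,\bv}$ has dimension $\ell(v)-\ell(u)$, so it is dense in $\R_{u,v}$.

Put $\beta_k=u_{(k-1)}(\alpha_{i_k})$ for $k\in J_\bu^\circ$ and $\beta_k=-u_{(k-1)}(\alpha_{i_k})$ for $k\in J_\bu^-$. Let $\TD(\bu,\bv)$ be the real span of these roots and $\td(\bu,\bv)$ its dimension.

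\begin{proof}[Proof of Theorem~\ref{thm:deodhar}]
We first move a torus element through the product, as in \cite[Theorem~4.7]{CS23b} and \cite{GH24}. For $t\in T$, set $t_k=u_{(k)}^{-1}tu_{(k)}\in T$. Then
\[
tgB=(t_0g_1t_1^{-1})\cdots(t_{\ell-1}g_\ell t_\ell^{-1})B.
\]
For $k\in J_\bu^\circ$ we have $t_k=t_{k-1}$, and for the other $k$ we have $t_{k-1}\dot s_{i_k}^{\pm1}t_k^{-1}=\dot s_{i_k}^{\pm1}$. Conjugation by $t_{k-1}$ multiplies the argument of $x_{i_k}$ by $\alpha_{i_k}(t_{k-1})=(u_{(k-1)}\alpha_{i_k})(t)$, and the argument of $y_{i_k}$ by the inverse of this number. So $t$ acts on $D_{\bu,\bv}$ by
\[
g^{(k)}\longmapsto\beta_k(t)^{-1}g^{(k)}.
\]
The stabilizer of $x$ is thus $\ker\{\beta_k\mid g^{(k)}\neq0\}$, and \eqref{eq:codim} gives $\dim Tx$.

It also follows that $K(D_{\bu,\bv})=\ker\{\beta_k\mid k\in J_\bu^\circ\cup J_\bu^-\}$. This group contains $K(u,v)$, and by density it equals $K(u,v)$ when $\bu=\bu_+$. Proposition~\ref{prop:chain} and \eqref{eq:span} turn these two statements into $\TD(\bu,\bv)\subseteq\AD(u,v)$ and $\TD(\bu_+,\bv)=\AD(u,v)$.
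\end{proof}

\section{Levi complexity of Schubert varieties}\label{sec:levi}

\subsection{A product decomposition}
Let $w=ad$ be the left parabolic decomposition with respect to $I$, and fix a representative of $a$ in the normalizer of $T$. The roots of $N_w^+$ form the inversion set $\mathcal{I}(w)=\Phi^+\cap w\Phi^-$. Since $\ell(w)=\ell(a)+\ell(d)$, we have $\mathcal{I}(w)=\mathcal{I}(a)\sqcup a\,\mathcal{I}(d)$ \cite[Ch.~VI, \S1, Cor.~2 of Prop.~17]{B02}. By Section~\ref{sub:charts}, multiplication $N_a^+\times aN_d^+a^{-1}\to N_w^+$ is then an isomorphism of varieties. Equivalently, so is
\begin{equation}\label{eq:product}
m:N_a^+\times X_d^\circ\longrightarrow X_w^\circ,\qquad m(n,x)=nax.
\end{equation}

As $a\in W_I$, we have $N_a^+\subseteq B_{L_I}$. The group $L_I$ acts on $X_w$ if and only if $s_iw<w$ for all $\alpha_i\in I$ \cite[Lemma~8.2.3]{BL00}. Since $\ell(s_iw)=\ell(s_ia)+\ell(d)$ for such $i$, this holds exactly when $a$ is the longest element of $W_I$. In that case $\mathcal{I}(a)$ consists of all positive roots of $L_I$, so $B_{L_I}=N_a^+T$.

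\begin{proof}[Proof of Theorem~\ref{thm:bijection}]
Since $a$ normalizes $T\subseteq B_{L_I}$, the orbit $B_{L_I}ax$ depends only on $Tx$. By \eqref{eq:product}, every point of $X_w^\circ$ has the form $nax$ with $n\in N_a^+\subseteq B_{L_I}$, so $\mathfrak{O}$ is surjective. If $L_I$ acts on $X_w$, then
\[
\mathfrak{O}(Tx)=N_a^+Tax=N_a^+aTx=m(N_a^+\times Tx).
\]
Because $m$ is an isomorphism, this set determines $Tx$, and its codimension in $X_w^\circ$ is that of $Tx$ in $X_d^\circ$.
\end{proof}

\subsection{From the cell to its closure}
Orbit dimension is lower semicontinuous. On an irreducible variety, its maximum is therefore attained in every nonempty stable open subset.

\begin{proof}[Proof of Theorem~\ref{thm:levi}]
By the preceding observation, $c_{L_I}(X_w)$ is the least codimension of a $B_{L_I}$-orbit in $X_w^\circ$, and $c_T(X_d)$ is the least codimension of a $T$-orbit in $X_d^\circ$. These numbers agree by Theorem~\ref{thm:bijection}, and the second is $\ell(d)-\supp(d)$ by Corollary~\ref{cor:schubert}.
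\end{proof}

\end{document}
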